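\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ko}{K^\circ}
\newcommand{\Kh}{\widehat K}
\newcommand{\Gh}{\widehat G}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
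\newcommand{\tb}{\tilde\beta}

\title{A Spectral Oracle Inequality for Covariance Function Estimation\\ from Discretely Observed Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a covariance function from $n$ random functions, each measured with noise at $m$ random points of $[0,1]^d$. The oracle inequality of Terada and Yara charges the complexity of a model at the sample size $nm$, although the data contain about $nm^2$ products. For an arbitrary model, we construct an estimator whose oracle inequality charges the whole covariance function at the sample size $nm^2$ and its $r$ leading principal components at the sample size $nmr$. The noise needs only a finite variance. For bounded paths the inequality has no logarithmic factor, and each of these sample sizes is optimal up to a constant. For every class of covariance functions, we also identify an entropy that determines the best possible remainder in an oracle inequality, up to logarithms and an arbitrarily small power of $m$. With deep ReLU networks, a single estimator attains, up to logarithms, both the rate of local linear smoothing on smoothness classes and the minimax rate on tensor product classes.
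\end{abstract}

\noindent\textbf{Keywords:} Functional data; oracle inequality; ReLU neural networks; phase transition.

\section{Introduction}

Functional data are usually recorded with error at finitely many locations. Principal component analysis and functional regression then start from an estimate of the covariance function (Yao, M\"uller and Wang, 2005). Let $X_1,\dots,X_n$ be independent copies of a centered process $X$ on $\T=[0,1]^d$ with covariance function $\Ko$. We observe
\begin{equation}\label{eq:model}
Y_{ij}=X_i(T_{ij})+\epsilon_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,m,
\end{equation}
at random locations $T_{ij}$, and we measure errors in the $L^2$ norm $\|\cdot\|$.

For linear estimators and $d=1$, the role of $m$ is well understood. Local linear smoothing has squared error of order $n^{-1}+(nm^2)^{-2/3}$ for twice differentiable $\Ko$ (Zhang and Wang, 2016). Yan and Yao (2026) show that $n^{-1}+(nm^2)^{-s/(s+1)}$ is the minimax rate over sieve approximation classes of smoothness $s>1/2$. On tensor product spaces of order $\alpha$ the rate is $n^{-1}+(nm)^{-2\alpha/(2\alpha+1)}$ up to a logarithm (Cai and Yuan, 2010); see Gupta and Sriperumbudur (2026) for refinements. These results concern particular linear smoothing schemes.

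The closest work to ours is Terada and Yara (2026), who treat an arbitrary bounded class $\K$. Let $\Kh^{\rm LS}$ be the least-squares (LS) fit over $\K$ to the products $Y_{ij}Y_{ik}$, $j\ne k$. Under sub-Gaussian assumptions, their Theorem 3.4 gives
\begin{equation}\label{eq:TY}
\E\|\Kh^{\rm LS}-\Ko\|^2\lesssim\inf_{K\in\K}\|K-\Ko\|^2+\frac1n+\log^2(nm)\Big(\frac1{nm}+r^*_{nm}\Big),
\end{equation}
where $r^*_{nm}$ is a Rademacher fixed point at the sample size $n\lfloor m/2\rfloor$. For a class of VC dimension $V$, the remainder is $1/n+V/(nm)$ up to logarithms. Their resulting rate for deep networks is slower than that of local linear smoothing, and they interpret the gap as a trade-off between adaptivity and variance.

One would like to replace $nm$ by $nm^2$ in \eqref{eq:TY}. No estimator allows this in general (Proposition~\ref{prop:sharp}). Our main result is the correct replacement. Take a countable set $\K$ of candidates with code lengths $w(K)$, and define the index of resolvability (Barron and Cover, 1991)
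\begin{equation}\label{eq:res}
\Ec(F;N)=\inf_{K\in\K}\Big\{\|K-F\|^2+\frac{v^2w(K)}N\Big\}.
\end{equation}
Here $v$ is a constant for bounded paths and is of order $\log(nm)$ in the sub-Gaussian case. Let $\Ko_{[r]}$ be the sum of the $r$ leading terms in the eigen-expansion of $\Ko$. We construct an estimator with
\begin{equation}\label{eq:intro}
\E\|\Kh-\Ko\|^2\lesssim\frac1n+\Ec(\Ko;nm^2)+\sum_{\substack{r=4,8,16,\dots\\ r<4m}}\Ec(\Ko_{[r]};nmr).
\end{equation}
The same estimator also satisfies $\E\|\Kh-\Ko\|^2\lesssim1/n+\Ec(\Ko;nm)$, the analogue of \eqref{eq:TY}. The gain in \eqref{eq:intro} comes from the fact that a kernel of rank $r$ consists of $r$ functions of one variable, so it is often much cheaper to describe than $\Ko$.

We then ask for the best remainder that any estimator can achieve on a given class. Theorem~\ref{thm:class} answers this for every class of covariance functions, up to logarithms and a factor $m^\eta$ with $\eta>0$ arbitrary. Finally, we apply \eqref{eq:intro} to deep networks. On anisotropic Besov classes with $p\ge2$, the term $(nm)^{-\tb/(\tb+1)}$ of Terada and Yara (2026) improves to $(nm^2)^{-\tb/(\tb+1)}$. Their rate also improves for every $p<2$ that they allow.

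The main idea is to cut the spectrum of $\Ko$ into dyadic layers and to estimate each layer at its own effective sample size. The other tools are known. The loss for one layer is a constrained form of trace-penalized least squares (Koltchinskii, Lounici and Tsybakov, 2011; Wong and Zhang, 2019). Candidates are compared by penalized tests, as in Birg\'e (2006) and Baraud, Birg\'e and Sart (2017). The test statistics combine the block estimators of Joly and Lugosi (2016), the resilience idea of Steinhardt, Charikar and Valiant (2018), and the nested intervals of Devroye et al.\ (2016).

Section~\ref{sec:pre} describes the model and shows why the LS estimator has to be modified. Section~\ref{sec:theory} gives the oracle inequalities and their optimality. Section~\ref{sec:deep} treats deep networks, and Section~\ref{sec:conc} concludes. The proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}

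\subsection{Model and notation}

In \eqref{eq:model}, $m\ge2$, the process $X$ is jointly measurable, the $T_{ij}$ are independent and uniform on $\T$, and the $\epsilon_{ij}$ are independent and centered. Processes, locations and errors are mutually independent.

We identify a kernel in $L^2(\T^2)$ with its integral operator. Thus $\|K\|$ is the Hilbert--Schmidt norm, and $\|K\|_\op$ denotes the operator norm. For symmetric $K$ and a Lipschitz function $h$ with $h(0)=0$, the kernel $h(K)$ is obtained by applying $h$ to the \emph{eigenvalues} of $K$. In particular, $K\wedge\tau$ is $K$ with its eigenvalues capped at $\tau$.

Let $(\lambda_k,\phi_k)$ and $(\mu_l,\phi'_l)$ be complete orthonormal eigensystems of $K$ and $K'$. The array $c_{kl}=\la\phi_k,\phi_l'\ra^2$ has unit row and column sums, so
\begin{equation}\label{eq:double}
\|h(K)-h(K')\|^2=\sum_{k,l}c_{kl}\{h(\lambda_k)-h(\mu_l)\}^2.
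\end{equation}

A \emph{dictionary} is a countable set $\K$ of symmetric kernels in $L^2(\T^2)$, with weights $w(K)\ge1$ such that $\sum_{K\in\K}e^{-w(K)}\le1$. Its elements need not be bounded or positive semidefinite. For example, a bounded class of VC dimension $V\ge1$ has an $n^{-1/2}$-net that is a dictionary with $w\lesssim V\log(2n)$ (Haussler, 1992).

\subsection{Two obstacles to the sample size $nm^2$}

Given $X_i=x$, the average of $Y_{ij}Y_{ik}g(T_{ij},T_{ik})$ over $j\ne k$ estimates $\la x,gx\ra$. For bounded $x$, its variance is at most of order
\[
\frac{\|gx\|^2}m+\frac{\|g\|^2}{m^2}.
\]
The first obstacle is the first term, whose mean is $\tr(g\Ko g)/m$. It is large when $g$ acts on the leading eigenfunctions of $\Ko$. The spectral layers of Section~\ref{sec:theory} deal with this term.

The second obstacle is that this variance does not control the tails. As a result, the LS estimator can overfit even when the first term vanishes.

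\begin{proposition}\label{prop:LS}
Let $2\le m\le n$, $X\equiv0$, and let the errors be random signs. There is a class $\K\ni0$ of symmetric kernels bounded by $1$, with $\log|\K|\le Cm^2\log(nm)$ for an absolute constant $C$, such that $\E\|\Kh^{\rm LS}-\Ko\|^2\ge m/(2n)$.
\end{proposition}

A remainder $1/n+\log|\K|/(nm^2)$ would be $O(\log(nm)/n)$ in this example. Hence a better analysis of the LS estimator cannot yield \eqref{eq:intro}.

\section{A spectral theory of covariance function estimation}\label{sec:theory}

\begin{assumption}[Variances]\label{as:1}
$\sup_t\E X(t)^2\le B$, and $\E\epsilon_{ij}^2\le B$ for all $i,j$.
\end{assumption}

\begin{assumption}[Paths]\label{as:2}
Either (a) $\sup_t|X(t)|\le B_1$ almost surely, or (b) $\E e^{\lambda X_1(T_{11})}\le e^{\lambda^2B_1^2/2}$ for all $\lambda\in\mathbb R$.
\end{assumption}

The assumptions of Terada and Yara (2026) imply Assumptions~\ref{as:1} and~\ref{as:2}(b). Put
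\[
v=1+B+M^2,\qquad M=B_1\ \text{ in case (a)},\qquad M=4B_1\sqrt{\log(nm)}\ \text{ in case (b)}.
\]
Unless stated otherwise, $C$ denotes constants that depend only on $B$ and $B_1$.

\subsection{The oracle inequality}

The following lemma removes the second obstacle. In the spirit of Catoni (2012), it provides a statistic whose exponential moments are governed by the variance bound alone.

\begin{lemma}[Key lemma]\label{lem:key}
There are absolute constants $c_0,C_0>0$ with the following property. Let $g\in L^2(\T^2)$ be symmetric, and let $\theta,v>0$ satisfy $\theta v\|g\|_\op\le c_0m$. There is a statistic $\Phi_{g,\theta}$ of $(T_j,Y_j)_{j\le m}$, constructed from $g,\theta,v$ only, such that
\[
\log\E\exp\big\{\pm\theta(\Phi_{g,\theta}-\la x,gx\ra)\big\}\le C_0\theta^2\Big(\frac{v\|gx\|^2}m+\frac{v^2\|g\|^2}{m^2}\Big)
\]
whenever the pairs $(T_j,Y_j)$ are independent, $T_j$ is uniform, $\E[Y_j\mid T_j]=x(T_j)$ and $\E[Y_j^2\mid T_j]\le v$.
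\end{lemma}

A \emph{layer} is an interval $[\ell,\tau]$ with $0\le\ell<\tau$ and $\tau\ge v/(2m)$. We attach to it the functions
\[
f(y)=\min\{(y-\ell)_+,\tau-\ell\},\qquad \psi(y)=\int_{-\infty}^y\one\{z>\ell/2\}\min\{1,\sqrt{\tau/z}\}\,dz.
\]
The kernel $f(K)$ is the part of $K$ that lies in the layer. The $1$-Lipschitz function $\psi$ is used only to measure approximation errors.

\begin{definition}[Layer estimator]\label{def:layer}
Let $\theta=\kappa m/(v\tau)$ with $\kappa=\min\{c_0,1/(24C_0)\}$. Write $\Phi^{(i)}_{g,\theta}$ for the statistic of Lemma~\ref{lem:key} computed on subject $i$. For $K,K'\in\K$ put
\begin{gather*}
\Lambda(K)=\tfrac12\|f(K)\|^2+\ell\tr f(K),\qquad\pen(K)=w(K)/(n\theta),\\
\mathsf T(K,K')=\Lambda(K)-\Lambda(K')-\frac1n\sum_{i=1}^n\Phi^{(i)}_{f(K)-f(K'),\theta},
\end{gather*}
where the trace term is omitted if $\ell=0$. Let $\check K$ minimize
\[
\crit(K)=\sup_{K'\in\K}\{\mathsf T(K,K')-\pen(K')\}+\pen(K)
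\]
over $\K$ to within $1/(n\theta)$. The layer estimator is $\Gh=f(\check K)$.
\end{definition}

Let $J=\lceil\log_2m\rceil$ and $\tau_b=v2^{-b}$. We use the layers $[\tau_{b+1},\tau_b]$ for $0\le b<J$, and the layer $[0,\tau_J]$ for $b=J$. Denote the corresponding objects by $f_b,\psi_b,\Gh_b$. The estimator $\Kh$ minimizes
\[
\sum_{b=0}^J\|f_b(K)-\Gh_b\|^2
\]
to within $1/n$ over positive semidefinite $K$ with $\tr K\le v$. It can be chosen from a countable dense set, so it is measurable. Finally, put $d_b(K,K')=\|\psi_b(K)-\psi_b(K')\|$. We will see that
\begin{equation}\label{eq:split}
\sum_{b=0}^Jd_b^2(K,K')\le5\|K-K'\|^2 .
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:1} and~\ref{as:2}, for every dictionary, every $n\ge1$ and every $m\ge2$,
\[
\E\|\Kh-\Ko\|^2\le C\Bigg[\frac1n+\sum_{b=0}^J\inf_{K\in\K}\Big\{d_b^2(K,\Ko)+\frac{v^2w(K)}{nm2^b}\Big\}\Bigg].
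\]
\end{theorem}

Each layer may use a different candidate, and the effective sample size doubles from one layer to the next. Two choices of candidates give the following bounds.

\begin{corollary}\label{cor:main}
Under the same assumptions:
\begin{enumerate}
\item[(i)] Inequality \eqref{eq:intro} holds with a constant $C$.
\item[(ii)] If $0\in\K$ and $w(0)=1$, then
\[
\E\|\Kh-\Ko\|^2\le C\Bigg[\inf_{K\in\K}\Big\{\|K-\Ko\|^2+v\Big(\|\Ko\|_\op+\frac vm\Big)\frac{w(K)}{nm}\Big\}+\frac1n+\frac{v^2}{nm}\Bigg].
\]
\end{enumerate}
\end{corollary}

For a class of VC dimension $V$ and bounded paths, part (ii) has the remainder
\[
\frac1n+\Big(\|\Ko\|_\op+\frac1m\Big)\frac{V\log(2n)}{nm}.
\]

\begin{remark}
The Rademacher form \eqref{eq:TY} is also retained. Compute $\Kh^{\rm LS}$ on half of the subjects and add it to the dictionary with weight $2$, raising the other weights by $1$. Then run our procedure on the other half. By \eqref{eq:split}, the result satisfies Theorem~\ref{thm:main} and, under the assumptions of Terada and Yara (2026), also \eqref{eq:TY} with $n$ replaced by $\lfloor n/2\rfloor$.
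\end{remark}

\subsection{Optimality}

None of the sample sizes between $nm$ and $nm^2$ can be improved.

\begin{proposition}\label{prop:sharp}
Let $1\le r\le m$ and $1\le V\le nm$ be integers. There are $2^V$ processes with $|X|\le2$, whose covariance functions have rank $r$ and operator norm at most $4/r$, such that under standard normal errors every estimator has maximal risk at least $cV/(nmr)$. Here $c>0$ is absolute.
\end{proposition}

On this family, Corollary~\ref{cor:main}(ii) gives the risk bound $C\{1/n+V/(nmr)\}$. The case $r=1$ shows that $nm$ cannot simply be replaced by $nm^2$ in \eqref{eq:TY}.

Proposition~\ref{prop:sharp} concerns the worst class of a given size. We now turn to an individual class. Let $\Cc_B$ be the set of covariance functions of processes with $\sup_t\E X(t)^2\le B$. The relevant quantity is a conditional version of the local entropy of Le Cam (1973).

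\begin{definition}[Effective dimension]\label{def:dim}
Fix a nonempty $\Cc\subset\Cc_B$, $L\ge2$ and $\varepsilon\ge0$. For $\tau\ge0$, let $H_\tau$ be the supremum of $\log|\A|$ over all $\delta>\varepsilon$ and all nonempty finite $\A\subset\Cc$ such that
\begin{equation}\label{eq:pack}
\delta<\|K-K'\|\le4\delta,\qquad\|K\wedge\tau-K'\wedge\tau\|\le\delta/L\qquad\text{for all distinct }K,K'\in\A.
\end{equation}
The effective dimension of $\Cc$ is
\[
D=D_m(\Cc,L,\varepsilon)=\sup_{\tau\ge0}\frac{1+m\tau}{m^2}H_\tau .
\]
\end{definition}

Thus $H_0$ is the usual local entropy above the scale $\varepsilon$, and $H_\tau$ is the entropy left once the spectrum below $\tau$ is known. Since $H_\tau\le H_0$, and $H_\tau=0$ for $\tau\ge B$, we have $H_0/m^2\le D\le(1+B)H_0/m$.

\begin{theorem}\label{thm:class}
Let $\Cc\subset\Cc_B$ be any nonempty class, and let $D=D_m(\Cc,L,\varepsilon)$.
\begin{enumerate}
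\item[(i)] For every $\eta>0$ there is an estimator such that, under Assumptions~\ref{as:1} and~\ref{as:2},
\[
\E\|\widetilde K-\Ko\|^2\le C'\Big\{\inf_{K\in\Cc}\|K-\Ko\|^2+\varepsilon^2+\frac1n+\frac{v^2}{nm}+v^2m^\eta\log(2n)\frac Dn\Big\},
\]
where $C'$ depends only on $\eta,L,B,B_1$.
\item[(ii)] Conversely, let $a,D'\ge0$. Suppose that for every $n\ge1$ some estimator satisfies
\[
\E\|\widetilde K-\Ko\|^2\le a\inf_{K\in\Cc}\|K-\Ko\|^2+\frac{\varepsilon^2}{100}+\frac{D'}n
\]
for all Gaussian processes with $\Ko\in\Cc_{16B}$ and standard normal errors. If $L\ge2000(a+1)$, then $D\le C(1+D')$, where $C$ depends only on $B$.
\end{enumerate}
\end{theorem}

So any oracle inequality of the form in (ii), proved by any method and for Gaussian data only, is matched by (i) under our general assumptions. The loss is a constant, a polylogarithmic factor and $m^\eta$. No convexity or other structure of $\Cc$ is needed.

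\section{Consequences for deep learning}\label{sec:deep}

For integers $L,S\ge2$, consider the ReLU networks on $\T^2$ with at most $L$ hidden layers, $S$ hidden units and $S$ nonzero parameters. Clip their values to $[-B,B]$ and symmetrize them. Let $\mathcal N_{L,S}$ be a smallest $(nm)^{-1}$-net of the resulting class, and give its elements the weight $\log|\mathcal N_{L,S}|+L+S$. The dictionary is the union of these nets, together with $0$, which has weight $1$.

In this section $\Kh$ is the estimator of Theorem~\ref{thm:main} for this dictionary. It is assembled from $J+1$ selected networks and uses no smoothness information. Constants may now also depend on $d$ and on the parameters of the function class.

\subsection{Anisotropic Besov classes}

For $\beta\in(0,\infty)^d$ put $\tb=(\sum_i1/\beta_i)^{-1}$. Let $\K^\beta_{p,q}$ be the set of covariance functions in the unit ball of $B^{(\beta,\beta)}_{p,q}(\T^2)$, as in Suzuki and Nitanda (2021) and Terada and Yara (2026). We use only the following property of its elements: $\|K\|_p\le1$ and, for a fixed integer $r_0>\max_i\beta_i$, the differences of order $r_0$ satisfy
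\[
\|\Delta_h^{r_0}K\|_p\le2^{-k}\quad\text{whenever }k\in\{0,1,\dots\}\text{ and }|h_i|,|h_{d+i}|\le2^{-k/\beta_i}\text{ for all }i\le d.
\]

\begin{theorem}\label{thm:besov}
Let $0<p,q\le\infty$, $\nu=(1/p-1/2)_+$, $\tb>2\nu$ and $\gamma=\tb-\nu$. Under Assumptions~\ref{as:1} and~\ref{as:2}, if $\Ko\in\K^\beta_{p,q}$, then
\[
\E\|\Kh-\Ko\|^2\le C\Big[\frac1n+\Big\{(nm^2)^{-\tb/(\tb+1)}+(nm)^{-2\gamma/(2\gamma+1)}\Big\}\log^C(nm)\Big].
\]
For $p\ge2$, the term involving $\gamma$ can be deleted.
\end{theorem}

This is the full parameter range of Theorem 4.2 of Terada and Yara (2026), whose nonparametric term is $(nm)^{-\tb/(\tb+1)}$. Since $2\gamma>\tb$, both of our terms are polynomially smaller when $m$ grows like a power of $n$. For $p\ge2$, the rate $1/n$ is reached at $m\approx n^{1/(2\tb)}$ instead of $m\approx n^{1/\tb}$, up to logarithms.

\subsection{Tensor product classes}

Let $d=1$. Let $\K^\alpha_{\rm TP}$ be a ball in the tensor square of the periodic Sobolev space of order $\alpha\in\mathbb N$.

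\begin{theorem}\label{thm:tp}
Under Assumptions~\ref{as:1} and~\ref{as:2}, if $\Ko\in\K^\alpha_{\rm TP}$, the same estimator satisfies
\[
\E\|\Kh-\Ko\|^2\le C\big\{n^{-1}+(nm)^{-2\alpha/(2\alpha+1)}\log^C(nm)\big\}.
\]
\end{theorem}

\subsection{Comparison with other estimators}

Let $d=1$ and ignore logarithms. Take $\beta=2$ in the smoothness class and $\alpha=2$ in the tensor product class. The known bounds on the squared error are $1/n$ plus the following terms.
\begin{center}
\begin{tabular}{lcc}
\hline
 & Smoothness class & Tensor product class\\
\hline
Local linear smoothing & $(nm^2)^{-2/3}$ & $(nm^2)^{-2/3}$\\
LS over networks & $(nm)^{-2/3}$ & $(nm)^{-4/5}$\\
$\Kh$ over networks & $(nm^2)^{-2/3}$ & $(nm)^{-4/5}$\\
\hline
\end{tabular}
\end{center}
The first two rows reproduce the comparison in Terada and Yara (2026). The third shows that one estimator attains the better rate in both columns, so adaptivity does not force the trade-off suggested by the first two. For $d=1$, $p\ge2$ and $\beta>1/2$, our rate also agrees with the one that Yan and Yao (2026) obtain for a linear sieve. We make no minimax claim for $\K^\beta_{p,q}$ itself.

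\section{Conclusion}\label{sec:conc}

The effective sample size for covariance estimation varies along the spectrum, from $nm$ for the leading components to $nm^2$ for the small ones. Estimating each spectral layer separately gives an oracle inequality that reflects this for arbitrary dictionaries.

Some gaps remain. We have not removed the factor $m^\eta$ in Theorem~\ref{thm:class}, nor the logarithms for unbounded paths. We have not shown that the extra term for $p<2$ in Theorem~\ref{thm:besov} is necessary. Our estimators use $v$ and the known law of the locations, and we do not address their computation.

\appendix

\section{Proof of the key lemma (Lemma~\ref{lem:key})}

In this appendix all constants are absolute, and $[N]=\{1,\dots,N\}$.

\begin{lemma}\label{lem:trim}
Let $\zeta_1,\dots,\zeta_N$ be independent random vectors. For $I\subset[N]$, let $F(I)\ge0$ be a function of $(\zeta_a)_{a\in I}$ that is nondecreasing and subadditive in $I$. Suppose that $\E F([N])^2\le\rho^2/2$. Then, outside an event of probability at most $12\cdot2^{-N/4}\,\E F([N])^2/\rho^2$, there is a set $I$ with $|I|\ge3N/4$ and $F(I)\le2\rho$.
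\end{lemma}

\begin{proof}
Let $\Omega=\{F([N])\le\rho\}$, viewed as a set of configurations, and let $\pi=\Pb(\Omega^c)$. Then $\pi\le\E F([N])^2/\rho^2\le1/2$. Define
\[
Z=\min_{y,y'\in\Omega}\#\{a:\zeta_a\notin\{y_a,y_a'\}\}.
\]
The two-point inequality for product measures (Talagrand, 1995, Theorem 3.1.1) states that $\E2^Z\le\Pb(\Omega)^{-2}$. The right side is at most $1+6\pi$. Markov's inequality for $2^Z-1$, with $j=\lfloor N/4\rfloor+1$, gives
\[
\Pb(Z>N/4)\le6\pi/(2^j-1)\le12\cdot2^{-N/4}\pi.
\]
If $Z\le N/4$, let $I$ be the set of coordinates on which $\zeta$ agrees with $y$ or $y'$, for a minimizing pair. Monotonicity and subadditivity give $F(I)\le2\rho$.
\end{proof}

We also use the symmetrization and contraction inequalities (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12) in the following form. For independent random vectors $W_a$ in a separable Hilbert space, a bounded set $\mathcal U$ and independent random signs $\varsigma_a$,
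\begin{equation}\label{eq:contr}
\Big\|\sup_{u\in\mathcal U}\sum_a|\la W_a,u\ra|\Big\|_{L^2(\Pb)}\le\sup_{u\in\mathcal U}\sum_a\E|\la W_a,u\ra|+4\Big\|\sup_{u\in\mathcal U}\Big|\sum_a\varsigma_a\la W_a,u\ra\Big|\Big\|_{L^2(\Pb)}.
\end{equation}

Replacing $Y_j$ by $Y_j/\sqrt v$ and $g$ by $\theta vg$, we may assume $\theta=v=1$. Then $\|x\|\le1$ and $\|g\|_\op\le c_0m$. Put
\[
\mu=\la x,gx\ra,\qquad\sigma^2=\|gx\|^2/m+\|g\|^2/m^2,\qquad k=\lfloor m/2\rfloor .
\]

\medskip\noindent\textbf{Step 1 (Blocks).}
Fix $1\le N\le k$ and let $h=\lfloor k/N\rfloor$, so that $h\ge m/(6N)$. Choose $2N$ disjoint blocks $\mathsf B_1,\dots,\mathsf B_N,\mathsf B'_1,\dots,\mathsf B'_N\subset[m]$ of size $h$. Define
\[
S_{ab}=\frac1{h^2}\sum_{j\in\mathsf B_a}\sum_{l\in\mathsf B'_b}Y_jY_l\,g(T_j,T_l),\qquad Z_a(u)=\frac1h\sum_{j\in\mathsf B_a}Y_ju(T_j)-\la x,u\ra,
\]
and define $Z_b'$ in the same way from $\mathsf B_b'$. For fixed $u$, these variables are centered with variance at most $\|u\|^2/h$. Let $z_a(t)=Z_a(g(\cdot,t))$. Then $\E\|z_a\|^2\le\|g\|^2/h$, $\la z_a,u\ra=Z_a(gu)$, and
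\[
S_{ab}-\mu=Z_a(gx)+Z_b'(gx)+Z_b'(z_a).
\]
For $I,I'\subset[N]$ and $y\in\mathbb R$ put
\[
Q_{I,I'}(y)=\max_{U\subset I,\;U'\subset I'}\Big|\sum_{a\in U}\sum_{b\in U'}(S_{ab}-y)\Big|,\qquad q=\|Q_{[N],[N]}(\mu)\|_{L^2(\Pb)}.
\]

The two linear terms contribute at most $2N^2\|gx\|/\sqrt h$ to $q$. The last term contributes at most the $L^2$ norm of $\max_U\sum_b|Z_b'(\sum_{a\in U}z_a)|$. Condition on the unprimed blocks, and apply \eqref{eq:contr} with $W_b=(Z'_b(z_a))_{a\le N}$ and $\mathcal U=\{0,1\}^N$. The conditional $L^2$ norm is at most
\[
\frac N{\sqrt h}\max_U\Big\|\sum_{a\in U}z_a\Big\|+4\sqrt{\frac Nh}\sum_a\|z_a\|.
\]
The maximum here is at most $\sup_{\|u\|\le1}\sum_a|\la z_a,u\ra|$. By \eqref{eq:contr} again, its $L^2$ norm is at most $N\|g\|_\op/\sqrt h+4\sqrt{N/h}\,\|g\|$. Therefore
\begin{equation}\label{eq:q}
q\le\frac{2N^2\|gx\|}{\sqrt h}+\frac{N^2\|g\|_\op}h+\frac{8N^{3/2}\|g\|}h\le N^3\Big(\frac{50\sigma}{\sqrt N}+\frac{6\|g\|_\op}m\Big).
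\end{equation}

\medskip\noindent\textbf{Step 2 (One confidence level).}
Let $\hat\mu_N$ be the smallest minimizer of
\[
y\mapsto\min_{|I|,|I'|\ge3N/4}Q_{I,I'}(y).
\]
Put $\alpha=1/30$ and $\rho=\alpha N^3/8$. By \eqref{eq:q}, we can choose $c_0\le\alpha/2$ and $C_1$ so that $q\le\rho/12$ for all $N\ge N_0:=C_1\sigma^2$. Since $\|g\|_\op/m\le\sigma$, we also have $q/\rho\le C\sigma$.

Let $N\ge N_0$. The quantity $Q_{I,I'}(\mu)$ is nondecreasing and subadditive in each index set. Let $F(I)$ be the conditional $L^2$ norm of $Q_{I,[N]}(\mu)$ given the unprimed blocks. It has the same two properties, and $\E F([N])^2=q^2$.

Lemma~\ref{lem:trim}, with $\rho/8$ in place of $\rho$, gives a set $I$ with $|I|\ge3N/4$ and $F(I)\le\rho/4$, outside an event of probability at most $C2^{-N/4}q^2/\rho^2$. Now condition on the unprimed blocks and apply the lemma to $I'\mapsto Q_{I,I'}(\mu)$, with $\rho/2$ in place of $\rho$. This gives a set $I'$ with $|I'|\ge3N/4$ and $Q_{I,I'}(\mu)\le\rho$. The conditional probability of failure is at most $C2^{-N/4}F([N])^2/\rho^2$, whose mean is $C2^{-N/4}q^2/\rho^2$.

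When both steps succeed, there are also sets $\hat I,\hat I'$ of size at least $3N/4$ with $Q_{\hat I,\hat I'}(\hat\mu_N)\le\rho$. The rectangle $(I\cap\hat I)\times(I'\cap\hat I')$ has at least $N^2/4$ elements. Summing over it gives $|\hat\mu_N-\mu|\le8\rho/N^2=\alpha N$. Hence
\begin{equation}\label{eq:level}
\Pb(|\hat\mu_N-\mu|>\alpha N)\le C\sigma^22^{-N/4},\qquad\max(1,N_0)\le N\le k.
\end{equation}

\medskip\noindent\textbf{Step 3 (All levels).}
Put $\hat\mu_{k+1}=0$. Then $|\hat\mu_{k+1}-\mu|\le c_0m\le\alpha(k+1)$. Start from $\hat\mu_1$ and project it successively onto the intervals
\[
[\hat\mu_N-2\alpha N,\;\hat\mu_N+2\alpha N],\qquad N=2,\dots,k+1.
\]
Let $\Phi$ be the result. Let $N_*$ be the largest $N$ with $|\hat\mu_N-\mu|>\alpha N$, and let $N_*=0$ if there is none. All intervals beyond $N_*$ contain $\mu$, so $|\Phi-\mu|\le3\alpha(N_*+1)=(N_*+1)/10$. Since $e^{1/10}<2^{1/4}$, \eqref{eq:level} gives
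\begin{equation}\label{eq:tail}
\E\big[e^{|\Phi-\mu|};\,N_*\ge\max(1,N_0)\big]\le C\sigma^2 .
\end{equation}
If $N_0>1$, it follows that $\E e^{|\Phi-\mu|}\le e^{N_0/5}+C\sigma^2\le e^{C\sigma^2}$, as required.

Suppose that $N_0\le1$, and put $W=\hat\mu_1-\mu$. For $N=1$ we have $\hat\mu_1=S_{11}$, so $\E W=0$, and $\E W^2\le C\sigma^2$ by \eqref{eq:q}. On $\{N_*=0\}$ we have $|W|\le\alpha$, so no projection moves $\hat\mu_1$, and $\Phi-\mu=W$. Also $\Pb(N_*>0)\le C\sigma^2$ by \eqref{eq:tail}. Therefore
\[
\E[e^{\pm(\Phi-\mu)};N_*=0]\le1+|\E[W;N_*>0]|+\E W^2\le1+C\sigma^2
\]
by the Cauchy--Schwarz inequality. Adding \eqref{eq:tail} completes the proof. \qed

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{app:main}

Put $\Gamma_n=n^{-1}\sum_iX_i\otimes X_i$. Then $\E\|\Gamma_n-\Ko\|^2\le\E\|X\|^4/n\le C/n$. We first treat one layer. The following lemma does not require $X$ to be centered.

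\begin{lemma}\label{lem:layer}
Suppose that $|X|\le M$ and $\E\epsilon_{ij}^2\le B$. For any layer and any dictionary, with an absolute constant $C$,
\[
\E\|\Gh-f(\Gamma_n)\|^2\le C\inf_{K\in\K}\Big\{\E\|\psi(K)-\psi(\Gamma_n)\|^2+\frac{v\tau w(K)}{nm}\Big\}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1 (Excess loss).}
Define $\mathcal L(K)=\Lambda(K)-\la f(K),\Gamma_n\ra$ and $e(K)=\mathcal L(K)-\mathcal L(\Gamma_n)$. Use the notation of \eqref{eq:double} with $K'=\Gamma_n$, so that $\mu_l\ge0$. Expanding both losses gives $e(K)=\sum_{k,l}c_{kl}\,e(\lambda_k,\mu_l)$, where, with $\Delta=f(\mu)-f(\lambda)$,
\[
e(\lambda,\mu)=\tfrac12\Delta^2+\{\mu-\ell-f(\mu)\}\Delta=\tfrac12\Delta^2+\operatorname{dist}(\mu,[\ell,\tau])\,|\Delta|.
\]
Since $|\Delta|\le\tau$, we have $\mu\Delta^2\le\tau\Delta^2+\tau(\mu-\tau)_+|\Delta|\le2\tau e(\lambda,\mu)$. Consequently,
\begin{equation}\label{eq:bern}
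\|f(K)-f(\Gamma_n)\|^2\le2e(K),\qquad\big\|\{f(K)-f(\Gamma_n)\}\Gamma_n^{1/2}\big\|^2\le2\tau e(K).
\end{equation}

Next put $\Psi=|\psi(\mu)-\psi(\lambda)|$, so that $\Psi\ge|\Delta|$, and suppose that $\Delta\ne0$. If $0\le\mu<\ell$, then $\lambda>\ell$ and $\Psi\ge(\ell-\mu)/2$. Hence $(\ell-\mu)|\Delta|\le2\Psi^2$. If $\mu>\tau$, then $\lambda<\tau$ and $\Psi\ge|\Delta|+a$, where $a=2\sqrt\tau(\sqrt\mu-\sqrt\tau)$. Since $\mu-\tau=a+a^2/(4\tau)$, we get $(\mu-\tau)|\Delta|\le a|\Delta|+a^2/4\le\Psi^2$. In all cases $e(\lambda,\mu)\le3\Psi^2$, and so
\begin{equation}\label{eq:approx}
e(K)\le3\|\psi(K)-\psi(\Gamma_n)\|^2 .
\end{equation}

\textbf{Step 2 (Deviations).}
Condition on $X_1,\dots,X_n$. For $K,K'\in\K$, the kernel $g=f(K)-f(K')$ has $\|g\|_\op\le\tau$, so Lemma~\ref{lem:key} applies to every subject. Note that $n^{-1}\sum_i\|gX_i\|^2=\|g\Gamma_n^{1/2}\|^2$. By \eqref{eq:bern} and $v/(m\tau)\le2$,
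\[
C_0\theta\Big(\frac{v\|g\Gamma_n^{1/2}\|^2}m+\frac{v^2\|g\|^2}{m^2}\Big)\le12C_0\kappa\{e(K)+e(K')\}\le\frac{e(K)+e(K')}2 .
\]
Apply Chernoff's bound to each pair and take a union bound with the weights $e^{-w(K)-w(K')}$. This gives a random variable $\xi\ge0$ with $\Pb(\xi>y)\le2e^{-y}$ such that, for all $K,K'\in\K$,
\[
|\mathsf T(K,K')-e(K)+e(K')|\le\frac{e(K)+e(K')}2+\pen(K)+\pen(K')+\frac\xi{n\theta}.
\]

\textbf{Step 3 (Selection).}
For every $K\in\K$, the last display gives
\begin{align*}
\crit(K)&\le\tfrac32e(K)+2\pen(K)+\xi/(n\theta),\\
\crit(\check K)&\ge\tfrac12e(\check K)-\tfrac32e(K)-2\pen(K)-\xi/(n\theta).
\end{align*}
Hence $\frac12e(\check K)\le3e(K)+4\pen(K)+(2\xi+1)/(n\theta)$. Take expectations and use \eqref{eq:bern}, \eqref{eq:approx} and $w\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1 (Two spectral inequalities).}
For almost every $y>0$ we have $\sum_b\psi_b'(y)^2\le5$. Indeed, the layers with $\tau_b\le y$ contribute at most $\sum_{\tau_b\le y}\tau_b/y\le2$. Any other contributing layer has $b=J$ or $y<\tau_b<4y$, and there are at most three of these. Minkowski's inequality and \eqref{eq:double} now give \eqref{eq:split}.

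For $0\le\mu<\lambda\le v$, the numbers $a_b=f_b(\lambda)-f_b(\mu)$ are nonnegative and sum to $\lambda-\mu$. If at most two are positive, then $(\lambda-\mu)^2\le2\sum_ba_b^2$. Otherwise, let $b$ be the smallest index with $a_b>0$. Then $[\mu,\lambda]$ contains the next layer, so $a_{b+1}=\tau_b/4\ge(\lambda-\mu)/4$. By \eqref{eq:double}, kernels with spectra in $[0,v]$ therefore satisfy
\begin{equation}\label{eq:glue}
\|K-K'\|^2\le16\sum_b\|f_b(K)-f_b(K')\|^2 .
\end{equation}

\textbf{Step 2 (Bounded paths).}
In case (a), $\Gamma_n$ is positive semidefinite with trace at most $v$. The definition of $\Kh$ and \eqref{eq:glue} give
\[
\|\Kh-\Gamma_n\|^2\le64\sum_b\|\Gh_b-f_b(\Gamma_n)\|^2+32/n .
\]
Apply Lemma~\ref{lem:layer} to each layer, and use $d_b(K,\Gamma_n)\le d_b(K,\Ko)+d_b(\Ko,\Gamma_n)$. By \eqref{eq:split}, $\sum_b\E\,d_b^2(\Ko,\Gamma_n)\le C/n$. This proves the theorem in case (a).

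\textbf{Step 3 (Sub-Gaussian paths).}
In case (b), let $\bar X$ be $X$ clipped to $[-M,M]$, and let $\bar K=\E[\bar X\otimes\bar X]$. We have $\Pb(|X_1(T_{11})|>M)\le2(nm)^{-8}$ and $\E\|\bar X\|^4\le\E X_1(T_{11})^4\le C$. By the Cauchy--Schwarz inequality, $\E\|X-\bar X\|^2\le C(nm)^{-4}$ and $\|\bar K-\Ko\|\le C(nm)^{-2}$.

Step 2 applies to the data generated by $\bar X$, with target $\bar K$. These data equal the actual data outside an event of probability at most $2(nm)^{-7}$. On that event the loss is at most $4v^2$, and the resulting contribution is absorbed by the term $b=0$. Finally, \eqref{eq:split} lets us replace $\bar K$ by $\Ko$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) For $b<J$ put $r=2^{b+2}$, so that $r<4m$. All eigenvalues of $\Ko$ after the $r$th are at most $\tr\Ko/r\le\tau_b/4$, and $\psi_b$ vanishes up to $\tau_b/4$. Hence
\[
d_b(K,\Ko)=d_b(K,\Ko_{[r]})\le\|K-\Ko_{[r]}\|.
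\]
For $b=J$ use $d_J(K,\Ko)\le\|K-\Ko\|$ and $2^J\ge m$.

(ii) If $b<J$ and $\tau_b\ge4\|\Ko\|_\op$, then $d_b(0,\Ko)=0$. Choosing $0$ in these layers costs at most $2v^2/(nm)$ in total. In the other layers choose one common $K$. Their values $\tau_b$ sum to at most $8\|\Ko\|_\op+v/m$, and \eqref{eq:split} bounds the sum of their approximation errors.
\end{proof}

\section{Proofs of Propositions~\ref{prop:LS} and~\ref{prop:sharp}}

\begin{proof}[Proof of Proposition~\ref{prop:LS}]
Divide $\T$ into $(nm)^2$ cells of equal volume, and put $\delta^2=m/n$. Let $\K$ consist of $0$ and all kernels
\[
h\otimes h\pm\delta\,\one\{h\otimes h=0\},
\]
where $h$ is constant on cells, takes values in $\{0,\pm1\}$, and is nonzero on at most $m^2$ cells. Then $\log|\K|\le Cm^2\log(nm)$, and every nonzero element has norm at least $\delta$.

With probability at least $1/2$, all $nm$ locations lie in different cells. On this event, some $h$ interpolates the data of the first $m$ subjects and vanishes at all other locations. The mean squared residual of its two kernels, averaged over the sign, is $(1-\delta^2)(1+\delta^2)<1$. That of $0$ equals $1$. Hence $\Kh^{\rm LS}\ne0$ on this event.
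\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Divide $\T$ into $r$ sets $U_a$ of equal volume, and divide each $U_a$ into $2V$ sets $U_{al}$ of equal volume. Put $\delta^2=V/(nm)$. For $\omega\in\{0,1\}^V$ define
\[
h_\omega=1+\delta\sum_{a\le r}\sum_{l\le V}\omega_l\one_{U_{al}},\qquad X=h_\omega\sum_{a\le r}\varsigma_a\one_{U_a},
\]
with independent random signs $\varsigma_a$. The covariance function $K_\omega=\sum_a(h_\omega\one_{U_a})\otimes(h_\omega\one_{U_a})$ has rank $r$ and operator norm at most $4/r$. Restricting the second argument to the sets $U_{al}$ with $l>V$ gives
\[
\|K_\omega-K_{\omega'}\|^2\ge\frac{\|h_\omega-h_{\omega'}\|^2}{2r}=\frac{\delta^2}{4rV}\sum_l|\omega_l-\omega_l'|.
\]
Revealing the signs can only increase the Kullback--Leibler divergence. So when $\omega$ and $\omega'$ differ in one coordinate, the divergence between the laws of the data is at most $nm\delta^2/(4V)=1/4$. Assouad's lemma (Tsybakov, 2009, Theorem 2.12) gives the lower bound $c\delta^2/r$.
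\end{proof}

\section{Proof of Theorem~\ref{thm:class}}

\subsection{The upper bound}

Constants here may also depend on $\eta$ and $L$. We may assume $D<\infty$. The estimator below takes values in $\Cc$, so the clipping argument of Appendix~\ref{app:main} reduces the proof to the case $|X|\le M$.

Let $q=\lceil1/\eta\rceil$. If $n<q$, any element of $\Cc$ satisfies the bound. Otherwise, split the subjects into $q$ groups of size at least $n/(2q)$. In this subsection put
\[
\tau_0=0,\qquad\tau_i=vm^{i/q-1}\quad(1\le i\le q),\qquad\rho_0^2=\varepsilon^2+\frac1n+\frac{v^2}{nm},\qquad\rho_l=2^l\rho_0 .
\]
Starting from $\Gh_0=0$, we use group $i$ to construct an estimator $\Gh_i$ of $\Ko\wedge\tau_i$. Given $\Gh_{i-1}$, define
\[
\mathcal F_l=\{K\in\Cc:\|K\wedge\tau_{i-1}-\Gh_{i-1}\|\le\rho_l\},\qquad l\ge0 .
\]

Let $\delta\ge2L\rho_l$. Any $\delta$-separated subset of $\mathcal F_l$ inside a ball of radius $2\delta$ satisfies \eqref{eq:pack} with $\tau=\tau_{i-1}$. So the part of $\mathcal F_l$ in such a ball is covered by at most $\exp(H_{\tau_{i-1}})$ balls of radius $\delta$ with centers in $\mathcal F_l$. Since $\|K\|\le B$ on $\Cc$, repeated halving of the radius gives a $2L\rho_l$-net $\mathcal N_l\subset\mathcal F_l$ with
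\[
\log|\mathcal N_l|\le CH_{\tau_{i-1}}\log(2n).
\]
Take the union of the nonempty nets as the dictionary, with weight $\log|\mathcal N_l|+l+1$ on $\mathcal N_l$. Let $\Gh_i$ be the layer estimator for $[0,\tau_i]$ computed on group $i$.

Fix $K^*\in\Cc$, and put $Z=\|K^*\wedge\tau_{i-1}-\Gh_{i-1}\|$. Let $l$ be the smallest index with $\rho_l\ge Z$. Then $\rho_l\le2Z+\rho_0$, and some $K\in\mathcal N_l$ satisfies $\|K-K^*\|\le2L\rho_l$. Since $\tau_i\le v$, $\tau_i\le m^\eta(\tau_{i-1}+v/m)$ and $l+1\le4^l$,
\[
\frac{v\tau_iw(K)}{nm}\le Cv^2m^\eta\log(2n)\frac Dn+\rho_l^2 .
\]
Put $R_i=\E\|\Gh_i-\Ko\wedge\tau_i\|^2$, so that $R_0=0$. By \eqref{eq:double}, $\E Z^2\le2R_{i-1}+2\|K^*-\Ko\|^2$. Apply Lemma~\ref{lem:layer} conditionally on the earlier groups, and recall that $f$ and $\psi$ are $1$-Lipschitz. We obtain
\[
R_i\le C\Big\{R_{i-1}+\|K^*-\Ko\|^2+\rho_0^2+v^2m^\eta\log(2n)\frac Dn\Big\}.
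\]
Iterate this $q$ times. Since $\tau_q=v$, we have $\Ko\wedge\tau_q=\Ko$, and $\widetilde K=\Gh_q$ satisfies (i). \qed

\subsection{The lower bound}

Fix $\tau$, $\delta$ and $\A$ as in \eqref{eq:pack}, with $|\A|\ge2$. Then $\delta\le2B$ and $\tau<B$. Fix $K_0\in\A$. For each $K\in\A$ we construct a Gaussian process with covariance function $K^\sharp\in\Cc_{16B}$. Writing $P_K$ for the resulting law of one subject's data, we will have
\begin{equation}\label{eq:goal}
\|K^\sharp-K\|\le\frac{7\delta}{\sqrt L},\qquad\mathrm{KL}(P_K\|P_{K_0})\le18\delta^2\min\{m^2,m/\tau\}.
\end{equation}

\medskip\noindent\textbf{Step 1 (The case $\tau\le1/m$).}
Let $X$ be Gaussian with covariance function $K$, and put $u(t)=\{B-\E X(t)^2\}^{1/2}$. Add to $X$ the process $u\sum_a\xi_a\one_{U_a}$, where the $\xi_a$ are independent standard normal variables and $(U_a)$ is a partition of $\T$. The new process has constant variance $B$. If the partition is fine enough, then $\|K^\sharp-K\|\le\delta/\sqrt L$.

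Given the locations, the covariance matrices $\Sigma$ and $\Sigma_0$ of the observations under $P_K$ and $P_{K_0}$ dominate the identity and have the same diagonal. The symmetrized divergence of the two normal laws is
\[
\tfrac12\tr\{\Sigma_0^{-1}(\Sigma-\Sigma_0)\Sigma^{-1}(\Sigma-\Sigma_0)\}\le\tfrac12\|\Sigma-\Sigma_0\|_F^2 .
\]
The right side has mean $\frac12m(m-1)\|K^\sharp-K_0^\sharp\|^2\le18m^2\delta^2$. This proves \eqref{eq:goal}.

\medskip\noindent\textbf{Step 2 (The case $\tau>1/m$).}
Let $A=K^{1/2}$ and $A_0=K_0^{1/2}$. Let $Q$ and $Q_0$ be the spectral projections of $K$ and $K_0$ on $[0,\tau]$. Define
\[
R=Q(A-A_0)Q_0,\qquad A^\sharp=A-R,\qquad K^\sharp=A^\sharp(A^\sharp)^* .
\]
The process is $A^\sharp W$, where $W$ is Gaussian white noise. For $K=K_0$ we have $A^\sharp=A_0$.

\emph{Variance.} The standard deviation at $t$ is the norm of the row $A^\sharp(t,\cdot)$. Write
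\[
A^\sharp=A(I-QQ_0)+A_0Q_0-(I-Q)A_0Q_0 .
\]
Almost every row of $A$ and of $A_0$ has norm at most $\sqrt B$. The rows of the finite-rank projection $I-Q$ have norm at most $\sqrt{B/\tau}$, and $\|A_0Q_0\|_\op\le\sqrt\tau$. So the rows of $A^\sharp$ have norm at most $4\sqrt B$, and $K^\sharp\in\Cc_{16B}$.

\emph{Divergence.} In the notation of \eqref{eq:double} with $K'=K_0$,
\[
\|A^\sharp-A_0\|^2=\sum_{\max(\lambda_k,\mu_l)>\tau}c_{kl}(\sqrt{\lambda_k}-\sqrt{\mu_l})^2\le\frac{\|K-K_0\|^2}\tau .
\]
Revealing $W$ gives $\mathrm{KL}(P_K\|P_{K_0})\le\frac m2\|A^\sharp-A_0\|^2\le8m\delta^2/\tau$.

\emph{Perturbation.} Write $\|\cdot\|_{S_4}$ for the Schatten $4$-norm. For positive semidefinite compact operators $U$ and $U_0$,
\[
\|U-U_0\|_{S_4}^2\le\|U^2-U_0^2\|.
\]
This follows from the argument of Powers and St\o rmer (1970). If $e$ is a unit eigenvector of $U-U_0$ with eigenvalue $z$, then $|\la e,(U^2-U_0^2)e\ra|=|z|\la e,(U+U_0)e\ra\ge z^2$. It remains to square and sum over an eigenbasis.

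Since $R=Q\{(K\wedge\tau)^{1/2}-(K_0\wedge\tau)^{1/2}\}Q_0$, we get $\|R\|_{S_4}^2\le\delta/L$. Likewise $\|A-A_0\|_{S_4}^2\le4\delta$. Moreover,
\[
\|RA_0\|^2=\sum_{\lambda_k,\mu_l\le\tau}c_{kl}\,\mu_l(\sqrt{\lambda_k}-\sqrt{\mu_l})^2\le\|K\wedge\tau-K_0\wedge\tau\|^2\le\frac{\delta^2}{L^2}.
\]
By H\"older's inequality, $\|RA\|\le\delta/L+2\delta/\sqrt L$ and $\|RR^*\|\le\delta/L$. As $K^\sharp-K=RR^*-RA-AR^*$, this proves \eqref{eq:goal}.

\medskip\noindent\textbf{Step 3 (Fano's inequality).}
Take $n=\lfloor40D'/\delta^2\rfloor+1$. Under $P_K^{\otimes n}$, the assumed oracle inequality gives
\[
\E\|\widetilde K-K\|^2\le\frac{98(a+1)\delta^2}L+\frac{\varepsilon^2}{50}+\frac{2D'}n<\frac{\delta^2}8 .
\]
So the element of $\A$ nearest to $\widetilde K$ equals $K$ with probability at least $1/2$. By Fano's inequality and \eqref{eq:goal},
\[
\tfrac12\log|\A|\le\log2+18(40D'+4B^2)\min\{m^2,m/\tau\}.
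\]
Multiply by $(1+m\tau)/m^2$, which is at most $1+B$ and at most $2/\min\{m^2,m/\tau\}$. Taking the supremum over $\tau$, $\delta$ and $\A$ gives $D\le C(1+D')$. \qed

\section{Proofs of Theorems~\ref{thm:besov} and~\ref{thm:tp}}

We write $\lesssim_{\log}$ for an inequality up to a factor $C\log^C(nm)$.

\medskip\noindent\textbf{Step 1 (Weights).}
The networks that define $\mathcal N_{L,S}$ have at most $(CS)^{CS}$ connection patterns. For each pattern, the pseudo-dimension is at most $CLS\log S$ (Bartlett et al., 2019). A bounded class of pseudo-dimension $V$ has $L^2$ covering numbers at most $(C/\varepsilon)^{CV}$ (Haussler, 1992). So the weights on $\mathcal N_{L,S}$ are at most $CLS\log(S)\log(nm)$.

The kernels $\Ko$ and $\Ko_{[r]}$ are symmetric and bounded by $B$ almost everywhere. Hence clipping and symmetrizing a network do not increase its distance to them. Let $F$ be one of these kernels and let $N\le4nm^2$. If a network of depth $\lesssim_{\log}1$ and size $S\le(nm)^C$ approximates $F$ with error $\delta$, it follows that
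\begin{equation}\label{eq:cost}
\Ec(F;N)\lesssim_{\log}\delta^2+S/N .
\end{equation}

\medskip\noindent\textbf{Step 2 (Piecewise polynomials).}
For Theorem~\ref{thm:besov} we may assume $p\le2$, since $\|\cdot\|_2\le\|\cdot\|_p$ for $p>2$. Let $\mathcal Q_k$ be the partition of $\T$ into boxes with sides $2^{-\lceil k/\beta_i\rceil}$. These partitions are nested, and $N_k=|\mathcal Q_k|\asymp2^{k/\tb}$.

Whitney's estimate bounds the local error of polynomial approximation in $L^p$ by the averaged modulus of smoothness, for all $p>0$ (DeVore and Popov, 1988). After rescaling each coordinate, it gives functions $P_k$ that are polynomials of bounded degree on each $Q\times Q'$, for $Q,Q'\in\mathcal Q_k$, and satisfy $\|\Ko-P_k\|_p\le C2^{-k}$. Put $F_0=P_0$ and $F_k=P_k-P_{k-1}$. By the equivalence of norms on polynomials, the array $a^{(k)}_{QQ'}=\|F_k\|_{L^2(Q\times Q')}$ satisfies
\[
\|a^{(k)}\|_{\ell^p}\le CN_k^{2\nu}\|F_k\|_p\le CN_k^{2\nu-\tb}.
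\]
Since $\tb>2\nu$, we have $\Ko=\sum_kF_k$ in $L^2$. The levels above some $k_1\le C\log(nm)$ contribute at most $1/(nm)$, and we discard them.

Deleting the $V$ largest entries of a sequence $a$ leaves $\ell^2$ norm at most $V^{-\nu}\|a\|_{\ell^p}$. We use this in two ways, for $1\le V\le nm^2$.

First, keep the $V$ largest entries at each level. This gives a sum of at most $V(k_1+1)$ polynomials supported on boxes. Its distance from $\Ko$ is at most
\begin{equation}\label{eq:entries}
\frac1{nm}+C\sum_{k:N_k^2>V}V^{-\nu}N_k^{2\nu-\tb}\le\frac1{nm}+CV^{-\tb/2}.
\end{equation}

Second, keep at each level the $V$ rows of largest $\ell^2$ norm. Since $p\le2$, the sequence of row norms has $\ell^p$ norm at most $\|a^{(k)}\|_{\ell^p}$. The error is therefore at most
\[
\frac1{nm}+C\sum_{k:N_k>V}V^{-\nu}N_k^{2\nu-\tb}\le\frac1{nm}+CV^{-\gamma}.
\]
Subdivide the ancestors of the retained boxes $Q$. This yields a partition of $\T$ into $\lesssim_{\log}V$ boxes, on each of which the retained function is a polynomial in its first argument. Let $\Pi$ be the orthogonal projection onto the piecewise polynomials of the same degree on this partition. Then $\|(I-\Pi)\Ko\|\le1/(nm)+CV^{-\gamma}$. Since $\Ko_{[r]}$ is $\Ko$ composed with an orthogonal projection,
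\begin{equation}\label{eq:rows}
\|\Ko_{[r]}-\Pi\Ko_{[r]}\Pi\|\le2\|(I-\Pi)\Ko_{[r]}\|\le\frac2{nm}+CV^{-\gamma}.
\end{equation}
Moreover, $\Pi\Ko_{[r]}\Pi=\sum_{l\le r}u_l\otimes u_l$, where each $u_l$ lies in the range of $\Pi$ and $\|u_l\|^2\le B$.

\medskip\noindent\textbf{Step 3 (Networks).}
All polynomials in Step 2 have coefficients bounded by a power of $nm$. Multiplication on $[-R,R]^2$ is approximated to accuracy $\varepsilon$ by a ReLU network of size $O(\log(R/\varepsilon))$ (Yarotsky, 2017, Proposition 3). The indicator of a box equals, outside a set of arbitrarily small volume, a $[0,1]$-valued network of bounded size. So each polynomial on a box is approximated in $L^4$, to any fixed negative power of $nm$, by a network of size $\lesssim_{\log}1$.

Running these networks in parallel, we realize the approximant in \eqref{eq:entries} to accuracy $1/(nm)$ with size $\lesssim_{\log}V$. Forming each $u_l$ and then the $r$ products, we realize the approximant in \eqref{eq:rows} to the same accuracy with size $\lesssim_{\log}rV$. In both cases the depth is $\lesssim_{\log}1$. By \eqref{eq:cost},
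\begin{align*}
\Ec(\Ko;nm^2)&\lesssim_{\log}\min_V\Big\{V^{-\tb}+\frac V{nm^2}\Big\}\le C(nm^2)^{-\tb/(\tb+1)},\\
\Ec(\Ko_{[r]};nmr)&\lesssim_{\log}\min_V\Big\{V^{-2\gamma}+\frac V{nm}\Big\}\le C(nm)^{-2\gamma/(2\gamma+1)}.
\end{align*}
Corollary~\ref{cor:main}(i) now gives the bound in Theorem~\ref{thm:besov}.

If $p\ge2$, then $\gamma=\tb$. With $\vartheta=\tb/(2\tb+1)$,
\[
(nm)^{-2\tb/(2\tb+1)}=(n^{-1})^{\vartheta}\big\{(nm^2)^{-\tb/(\tb+1)}\big\}^{1-\vartheta}.
\]
By Young's inequality, this term and its logarithmic factor are absorbed by the other two terms, after increasing the power of the logarithm. This proves Theorem~\ref{thm:besov}.

\medskip\noindent\textbf{Step 4 (Tensor products).}
Terada and Yara (2026, proof of Theorem 4.3) show that, for $\Ko\in\K^\alpha_{\rm TP}$ and $V\ge2$, some network of depth $O(\log^3V)$ with $O(V\log^{12}V)$ nonzero parameters has squared error $O(V^{-2\alpha})$. Taking $V\asymp(nm)^{1/(2\alpha+1)}$ in \eqref{eq:cost} gives $\Ec(\Ko;nm)\lesssim_{\log}(nm)^{-2\alpha/(2\alpha+1)}$. Theorem~\ref{thm:tp} follows from Corollary~\ref{cor:main}(ii). \qed

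\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Baraud, Y., Birg\'e, L. and Sart, M. (2017). A new method for estimation and model selection: $\rho$-estimation. \emph{Invent. Math.} 207, 425--517.

Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37, 1034--1054.

Bartlett, P. L., Harvey, N., Liaw, C. and Mehrabian, A. (2019). Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. \emph{J. Mach. Learn. Res.} 20(63), 1--17.

Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 273--325.

Cai, T. T. and Yuan, M. (2010). Nonparametric covariance function estimation for functional and longitudinal data. Technical report.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 1148--1185.

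DeVore, R. A. and Popov, V. A. (1988). Interpolation of Besov spaces. \emph{Trans. Amer. Math. Soc.} 305, 397--414.

Devroye, L., Lerasle, M., Lugosi, G. and Oliveira, R. I. (2016). Sub-Gaussian mean estimators. \emph{Ann. Statist.} 44, 2695--2725.

Gupta, N. and Sriperumbudur, B. K. (2026). Minimax optimal estimation of mean and covariance functions with spectral regularization. arXiv:2603.18311.

Haussler, D. (1992). Decision theoretic generalizations of the PAC model for neural net and other learning applications. \emph{Inform. and Comput.} 100, 78--150.

Joly, E. and Lugosi, G. (2016). Robust estimation of U-statistics. \emph{Stochastic Process. Appl.} 126, 3760--3773.

Koltchinskii, V., Lounici, K. and Tsybakov, A. B. (2011). Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Ann. Statist.} 39, 2302--2329.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1, 38--53.

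Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Powers, R. T. and St\o rmer, E. (1970). Free states of the canonical anticommutation relations. \emph{Comm. Math. Phys.} 16, 1--33.

Steinhardt, J., Charikar, M. and Valiant, G. (2018). Resilience: a criterion for learning in the presence of arbitrary outliers. \emph{Proc. ITCS 2018}.

Suzuki, T. and Nitanda, A. (2021). Deep learning is adaptive to intrinsic dimensionality of model smoothness in anisotropic Besov space. \emph{Adv. Neural Inf. Process. Syst.} 34.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 73--205.

Terada, Y. and Yara, A. (2026). A theory of nonparametric covariance function estimation for discretely observed data. arXiv:2603.23302.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

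Wong, R. K. W. and Zhang, X. (2019). Nonparametric operator-regularized covariance function estimation for functional data. \emph{Comput. Statist. Data Anal.} 131, 131--144.

Yan, S. and Yao, F. (2026). Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

Yao, F., M\"uller, H.-G. and Wang, J.-L. (2005). Functional data analysis for sparse longitudinal data. \emph{J. Amer. Statist. Assoc.} 100, 577--590.

Yarotsky, D. (2017). Error bounds for approximations with deep ReLU networks. \emph{Neural Networks} 94, 103--114.

Zhang, X. and Wang, J.-L. (2016). From sparse to dense functional data and beyond. \emph{Ann. Statist.} 44, 2281--2321.

\endgroup
\end{document}
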